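# The characteristic function for Jacobi matrices without a summability condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Štampach and Šťovíček described the spectrum of a complex Jacobi matrix by a characteristic function. They assumed that the numbers $w_n^2/((\lambda_n-z)(\lambda_{n+1}-z))$ are summable and that the function does not vanish identically. We show that it is enough for these numbers to tend to zero. A renormalized characteristic function then exists and is nontrivial on every component of the complement of the essential spectrum. Its zeros give the eigenvalues there, with algebraic multiplicities. On a given component it even suffices that the numbers be eventually smaller than an absolute constant at one point. This constant cannot be Worpitzky's $1/4$: we construct a Jacobi matrix below that bound for which every complex number is an eigenvalue.

*Keywords:* complex Jacobi matrix, characteristic function, discrete spectrum, Mahler measure

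## 1. Introduction

This paper deals with complex symmetric Jacobi matrices $\mathcal J$ with diagonal $\lambda=\{\lambda_n\}_{n\ge1}$ and nonzero off-diagonal entries $w_n$. Let $\operatorname{der}(\lambda)$ be the set of finite limits of subsequences of $\lambda$, and put
$$a_n(z)=\frac{w_n^2}{(\lambda_n-z)(\lambda_{n+1}-z)}.$$
Štampach and Šťovíček [1] defined a characteristic function under the condition
$$\sum_n|a_n(z_0)|<\infty\quad\text{for some }z_0\notin\overline{\{\lambda_n;\ n\in\mathbb N\}}.\tag{1}$$
Their main result [1, Theorem 14] has two further hypotheses. If the function does not vanish identically, its zeros form the spectrum outside $\operatorname{der}(\lambda)$. If, moreover, $\mathbb C\setminus\operatorname{der}(\lambda)$ is connected, the eigenvalues do not accumulate in that set. They verify the first hypothesis when $\lambda$ lies in a half-plane.

Štampach [3] extended the theory to doubly infinite matrices and identified the algebraic multiplicities, still assuming summability and nonvanishing. Regularized characteristic functions appear in [2] for real matrices and in [4] for positive matrices with inverse in a Schatten class.

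We replace (1) by $a_n(z_0)\to0$ and remove both further hypotheses (Theorem 11). The removal is new even under (1). The difficulty is that a finite-rank perturbation of a non-normal operator can fill an open set with eigenvalues. One usually excludes this by sending $z$ to infinity. That argument fails in a bounded component of $\mathbb C\setminus\operatorname{der}(\lambda)$, and also when $\lambda$ spreads in all directions. We use instead a lower bound for the Mahler measures of characteristic polynomials. The idea that very fast rational approximation on a small set persists on large sets goes back to Gonchar [8], and our induction resembles the avalanche principle of Goldstein and Schlag [9]. Neither result is used here.

The proof needs only $\limsup|a_n(z_0)|<2^{-106}$ (Theorem 10). Worpitzky's theorem on continued fractions [10] suggests that the right condition should be $\limsup|a_n(z_0)|<1/4$, and the characteristic function does exist in that whole range. We show that the spectral conclusion is nevertheless false there (Theorem 18).

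We also obtain convergence of the spectra of truncations without the additional conditions of [1, Theorem 23]; see [6, 7] for related results. Finally, one assertion of [1] needs a correction: condition (1) does not imply that $\mathcal J$ determines a unique closed operator. We identify the operator that the characteristic function describes and give a criterion for uniqueness.

## 2. Determinants of finite blocks

### 2.1 Definition and basic properties

For $0\le l<n$, let $D_{l,n}(z)$ be the determinant of the block of $\mathcal J-z$ with indices $l<j<n$. In particular $D_{l,l+1}=1$, and we put $D_{l,l}=0$. The $n\times n$ truncation $J_n$ satisfies $\det(J_n-z)=D_{0,n+1}(z)$. Expansion along the last row gives
$$D_{l,n+1}=(\lambda_n-z)D_{l,n}-w_{n-1}^2D_{l,n-1}.$$

For $0\le k<l<m<n$ we have the Plücker identity (compare [1, §2.3])
$$D_{k,m}D_{l,n}-D_{k,n}D_{l,m}=(w_l\cdots w_{m-1})^2D_{k,l}D_{m,n}.\tag{2}$$
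Indeed, both sides satisfy the recurrence in $n$ and vanish at $n=m$. For $n=m+1$ the left side is a Wronskian. It equals $D_{k,l}$ when $m=l$, and it is multiplied by $w_{m-1}^2$ on passing from $m-1$ to $m$.

Put
$$F_{l,n}(z)=D_{l,n}(z)\prod_{l<j<n}(\lambda_j-z)^{-1}.$$
These are the values of the function $\mathfrak F$ of [1] on finite sequences.

For $z\notin\operatorname{der}(\lambda)$ define
$$\kappa(z)=\limsup_{n\to\infty}|a_n(z)|,\qquad \Omega=\{z\notin\operatorname{der}(\lambda);\ \kappa(z)<1/4\}.$$
We always assume $\Omega\ne\emptyset$. From
$$\left|\frac{\lambda_n-z}{\lambda_n-z'}-1\right|=\frac{|z-z'|}{|\lambda_n-z'|}$$
we see that $\kappa$ is continuous and $\Omega$ is open. If $\kappa$ vanishes at one point, it vanishes everywhere, and $\Omega=\mathbb C\setminus\operatorname{der}(\lambda)$.

For the same reason, every compact $K\subset\Omega$ admits $N\ge1$, $d>0$ and $q<1/4$ such that
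$$|\lambda_n-z|\ge d,\qquad |a_n(z)|\le q\qquad(n\ge N,\ z\in K).$$
We call such an $N$ *admissible* for $K$. It is then admissible for a neighborhood of $K$ as well. The next lemma is a form of Worpitzky's classical estimate.

**Lemma 1.** *Let $N$ be admissible for $K$, let $N\le l<n$, and put $t_{l,n}=F_{l,n+1}/F_{l,n}$. On $K$,*
$$|t_{l,n}-1|\le2|a_{n-1}|\le\tfrac12,\qquad |t_{N,n}-t_{l,n}|\le(4q)^{n-l-1},\qquad 2^{l-n}\le|F_{l,n}|\le(3/2)^{n-l}.\tag{3}$$
*There is a function $\Phi_N$, analytic near $K$, such that on $K$*
$$\left|\frac{D_{0,n}}{D_{N,n}}-\Phi_N\right|\le C(4q)^n.\tag{4}$$

*Proof.* We have $t_{l,l+1}=1$ and $t_{l,n}=1-a_{n-1}/t_{l,n-1}$. The map $t\mapsto1-a_{n-1}/t$ sends the disk $|t-1|\le1/2$ into itself, with Lipschitz constant at most $4q$. This gives (3). By (2),
$$\frac{D_{0,n}}{D_{N,n}}-\frac{D_{0,n+1}}{D_{N,n+1}}=(\lambda_N-z)D_{0,N}\,\frac{a_N\cdots a_{n-1}}{F_{N,n}F_{N,n+1}}=O((4q)^n).$$
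Summation gives (4). ∎

### 2.2 A lower bound for the determinants

The Mahler measure of $f(z)=c\prod_j(z-z_j)$ on the circle $|z|=\rho$ is
$$M_\rho(f)=|c|\prod_j\max(\rho,|z_j|).$$
It is multiplicative. This formula and Jensen's formula give the familiar inequalities [11]
$$|f(0)|\le M_\rho(f)\le\max_{|z|=\rho}|f(z)|\le2^{\deg f}M_\rho(f),\tag{5}$$
$$M_{\rho'}(f)\le M_\rho(f)\le2^{\deg f}M_{\rho'}(f)\qquad(\rho/2\le\rho'\le\rho).\tag{6}$$
If $f$ and $g$ have degree less than $p$, then
$$M_\rho(g)\le2^{-p}M_\rho(f)\quad\Longrightarrow\quad M_\rho(f-g)\ge2^{-p}M_\rho(f).\tag{7}$$
Indeed, (5) gives $\max|f-g|\ge M_\rho(f)-2^{p-1}M_\rho(g)\ge M_\rho(f)/2$, and we apply (5) once more.

Throughout this subsection assume that
$$\inf_j|\lambda_j|>0,\qquad |a_j(0)|\le2^{-106}\quad(j\ge N).\tag{8}$$
Put $E_{l,n}=D_{l,n}/\prod_{l<j<n}\lambda_j$, a polynomial of degree $n-l-1$. For a fixed $\rho>0$ write
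$$h(l,n)=\log_2M_\rho(E_{l,n}),\qquad \delta(k,m,n)=h(k,m)+h(m,n)-h(k,n).$$
Since $E_{l,n}(0)=F_{l,n}(0)$, (3) and (5) imply
$$h(l,n)\ge-(n-l)\qquad(l\ge N).\tag{9}$$
The constants in the next two lemmas do not depend on $\rho$, which is essential.

**Lemma 2.** *Let $0\le k<l<m<n$ and $l\ge N$. If*
$$\delta(k,l,m)+\delta(l,m,n)+2(n-k)\le104(m-l),$$
*then $\delta(k,m,n)\le\delta(l,m,n)+2(n-k)$.*

*Proof.* Put
$$f=E_{k,m}E_{l,n},\qquad g=a_l(0)\cdots a_{m-1}(0)\,E_{k,l}E_{m,n}.$$
By (2), $f-g=E_{k,n}E_{l,m}$. By (8), (9) and the hypothesis,
$$\log_2\frac{M_\rho(g)}{M_\rho(f)}\le-106(m-l)+\delta(k,l,m)+\delta(l,m,n)-2h(l,m)\le-2(n-k).$$
Thus (7), with $p=2(n-k)$, yields
$$h(k,n)+h(l,m)\ge h(k,m)+h(l,n)-2(n-k).$$
This is the assertion. ∎

**Lemma 3.** *If $N\le k<m<n$, then $\delta(k,m,n)\le12(n-k)$.*

*Proof.* We use induction on $n-k$. Reversing the order of the indices in the block preserves the determinants and the assumptions. So we may suppose that $m-k\ge n-m$.

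If $m-k=1$, then $\delta(k,m,n)=-\log_2M_\rho(1-z/\lambda_m)\le0$.

Otherwise put $l=k+\lfloor(m-k)/2\rfloor$. Then $l-k\ge(n-k)/6$ and $m-l\ge(n-k)/4$. The induction hypothesis gives
$$\delta(k,l,m)+\delta(l,m,n)+2(n-k)\le26(n-k)\le104(m-l).$$
By Lemma 2,
$$\delta(k,m,n)\le12(n-l)+2(n-k)\le12(n-k).\qquad∎$$

We now include the first $N$ rows, on which no smallness is assumed.

**Proposition 4.** *Assume (8) and put $n_j=2^jN$. For every $\rho>0$ there is $c>0$ such that*
$$\max_{|z|=\rho}|E_{0,n_j}(z)|\ge c\,2^{-25n_j}\qquad\text{for all }j.$$

*Proof.* Let $\Delta_j(\rho)$ denote $\delta(0,n_j,n_{j+1})$, computed at radius $\rho$. Suppose that $\Delta_j(\rho)\le24n_j$. Lemma 3 gives $\delta(n_j,2n_j,4n_j)\le36n_j$. Since $24+36+8\le104$, Lemma 2 applies to $(0,n_j,2n_j,4n_j)$ and gives
$$\Delta_{j+1}(\rho)\le44n_j=22n_{j+1}.$$
By (6), it follows that
$$\Delta_{j+1}(\rho')\le22n_{j+1}+n_{j+2}=24n_{j+1}\qquad(\rho/2\le\rho'\le\rho).$$
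So the bound passes from $j$ to $j+1$ even if the radius is halved.

Because $\deg E_{0,2N}=\deg E_{0,N}+\deg E_{N,2N}+1$, we have $\Delta_0(R)\to-\infty$ as $R\to\infty$. Choose $R\ge\rho$ with $\Delta_0(R)\le0$. Induction gives
$$\Delta_j\bigl(\max(\rho,2^{-j}R)\bigr)\le24n_j\qquad\text{for all }j.$$
Hence, at radius $\rho$ and for all large $j$, (9) yields
$$h(0,n_{j+1})\ge h(0,n_j)-25n_j.$$
Summing gives $h(0,n_j)\ge-25n_j-C$, and (5) completes the proof. ∎

## 3. Jacobi operators with a dominant diagonal

### 3.1 The characteristic function

Without (1), the functions $F_{0,n+1}$ need not converge. Zero-free factors restore convergence.

**Proposition 5.** *There are analytic functions $\tau_n$ on $\Omega$ with the following property. For every compact $K\subset\Omega$ and every admissible $N$, the sequence $e^{-\tau_n}F_{N,n+1}$ converges uniformly on $K$ to a zero-free function $U_N$. Under (1), one may take $\tau_n=0$.*

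*Proof.* Exhaust $\Omega$ by compact sets $K_i\subset\operatorname{int}K_{i+1}$ such that every bounded component of $\mathbb C\setminus K_i$ contains a point outside $\Omega$. Choose admissible integers $N_1<N_2<\cdots$ for these sets.

For $n\ge2N_1$, let $i(n)$ be the largest $i$ with $2N_i\le n$. By (3), the principal logarithm of $t_{\lfloor n/2\rfloor,n}$ is analytic near $K_{i(n)}$. Runge's theorem gives an analytic function $\theta_n$ on $\Omega$ that differs from it by at most $2^{-n}$ on $K_{i(n)}$. Put $\theta_n=0$ for smaller $n$, and set $\tau_n=\theta_1+\dots+\theta_n$.

On $K$, for large $n$, (3) gives
$$|\log t_{N,n}-\theta_n|\le2^{-n}+C(4q)^{n/2}.$$
These bounds are summable, and $F_{N,n+1}=\prod_{j=N+1}^nt_{N,j}$. This proves the first assertion. Under (1), the series $\sum_n|t_{N,n}-1|$ itself converges uniformly on $K$, by (3). ∎

**Definition 6.** The characteristic function of $\mathcal J$ is
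$$F_{\mathcal J}(z)=\lim_{n\to\infty}e^{-\tau_n(z)}\,\frac{\det(J_n-z)}{\prod_{j=1}^n(\lambda_j-z)}.$$

By (4) and Proposition 5, the limit exists and is meromorphic on $\Omega$. On $K$ it equals
$$F_{\mathcal J}=\frac{\Phi_NU_N}{\prod_{j=1}^N(\lambda_j-z)}.\tag{10}$$
Another choice of $\tau_n$ changes it by a zero-free analytic factor. Under (1), the choice $\tau_n=0$ gives the function of [1].

Let $r(z)$ be the number of indices $j$ with $\lambda_j=z$. As in [1], define
$$\mathfrak Z(\mathcal J)=\Bigl\{z\in\Omega;\ \lim_{u\to z}(u-z)^{r(z)}F_{\mathcal J}(u)=0\Bigr\}.$$
By (10), $\mathfrak Z(\mathcal J)\cap K$ is the zero set of $\Phi_N$ in $K$.

### 3.2 The Jacobi operator

Let $J_{\min}$ be the closure of $\mathcal J$ on finitely supported sequences. Let $J_{\max}$ act by $\mathcal J$ on $\{y\in\ell^2;\ \mathcal Jy\in\ell^2\}$. With a bar denoting complex conjugation, one has $J_{\max}^*=\overline{J_{\min}}$ [5, Lemma 2.1].

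**Definition 7.** The operator $J$ is the restriction of $J_{\max}$ to those vectors $y$ for which $\sum_n|\lambda_n||y_n|^2<\infty$.

This is a construction of Friedrichs type. The factorization used in the next proof appears for positive diagonals in [2], and the Friedrichs extension plays the corresponding role in [4].

**Proposition 8.**

(i) *$J$ is closed, $J_{\min}\subset J\subset J_{\max}$, and $J^*=\overline J$. In particular, $J$ is self-adjoint if $\mathcal J$ is real.*

(ii) *Let $N$ be admissible for a closed disk in $\Omega$ on which $\Phi_N\not\equiv0$. Inside the disk, the spectrum of $J$ consists of isolated eigenvalues. They are the zeros of $\Phi_N$, and their algebraic multiplicities are the orders of these zeros.*

(iii) *If $\kappa=0$, the set of $z$ for which $J-z$ is not Fredholm equals $\operatorname{der}(\lambda)$.*

*Proof.* Let $N$ be admissible for $K$, and let $z\in K$. Delete the first $N$ rows and columns of $\mathcal J$, and define $J^{(N)}$ from the resulting matrix $\mathcal J^{(N)}$ as in Definition 7. With any choice of square roots,
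$$\mathcal J^{(N)}-z=\Theta(I+B)\Theta,\qquad \Theta=\operatorname{diag}\bigl((\lambda_n-z)^{1/2}\bigr)_{n>N}.$$
Here $B$ is symmetric and tridiagonal, with zero diagonal and $B_{n,n+1}^2=a_n(z)$. Thus $\|B\|\le2\sqrt q<1$.

The operator $\Theta^{-1}$ is bounded, and the condition in Definition 7 says precisely that $\Theta y\in\ell^2$. Hence $J^{(N)}-z$ is bijective, with
$$(J^{(N)}-z)^{-1}=\Theta^{-1}(I+B)^{-1}\Theta^{-1}.\tag{11}$$
This inverse is bounded and its matrix is symmetric. Since $J$ differs from $J_N\oplus J^{(N)}$ by a symmetric matrix of rank two, (i) follows.

Formula (11) also holds for finite sections. By the Neumann series, their resolvents, extended by zero, converge strongly to (11). The first diagonal entry of (11) is therefore
$$m_N(z)=\lim_{n\to\infty}D_{N+1,n}/D_{N,n}.$$
Identity (2) with indices $(0,N,N+1,n)$ now gives
$$\Phi_N=D_{0,N+1}-w_N^2D_{0,N}\,m_N.$$
The perturbation determinant of $J$ with respect to $J_N\oplus J^{(N)}$ is consequently
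$$1-w_N^2\frac{D_{0,N}}{D_{0,N+1}}\,m_N=\frac{\Phi_N}{\det(J_N-z)}.$$
We use the Weinstein–Aronszajn formula [12, Theorem IV.6.2]. It applies in a domain where the unperturbed spectrum is discrete and the perturbation determinant is not identically zero. It states that the perturbed spectrum is then discrete, and that the algebraic multiplicity at each point changes by the order of the determinant. This proves (ii).

If $\kappa=0$, then $B$ is compact. So (11) differs by a compact operator from $\Theta^{-2}$, the resolvent of the diagonal part. The essential spectrum of the diagonal part is $\operatorname{der}(\lambda)$, and (iii) follows. ∎

**Proposition 9.** *Let $N$ be admissible for a point $z\in\Omega$. Then $J_{\min}=J_{\max}$ if and only if*
$$\sum_{n>N}\frac{|F_{N,n}(z)|^2}{|(\lambda_n-z)\,a_{N+1}(z)\cdots a_{n-1}(z)|}=\infty.\tag{12}$$
*Under (1), the numerators may be replaced by $1$. Condition (12) holds whenever $\lambda_n$ grows at most polynomially. If $\kappa=0$, it holds whenever $\liminf|\lambda_n|^{1/n}<\infty$.*

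*Proof.* Taking adjoints shows that $J_{\min}=J_{\max}$ if and only if $J=J_{\max}$. This is equivalent to $J^{(N)}=J^{(N)}_{\max}$. Since $J^{(N)}-z$ is bijective, it is also equivalent to injectivity of $J^{(N)}_{\max}-z$.

The formal kernel of $\mathcal J^{(N)}-z$ is spanned by
$$y_n=(-1)^nD_{N,n}(z)/(w_{N+1}\cdots w_{n-1}),\qquad n>N.$$
The numbers $|y_n|^2$ are a constant multiple of the terms in (12), which proves the criterion.

Under (1), $F_{N,n}(z)$ has a nonzero limit. In general, (3) bounds the $n$th term from below by $c(4q)^{-n}/|\lambda_n-z|$. When $\kappa=0$, the number $q$ can be made arbitrarily small by increasing $N$. ∎

### 3.3 The spectrum and the zeros of the characteristic function

**Theorem 10.** *Let $\Omega'$ be a connected component of $\Omega$ containing a point $z_0$ with $\kappa(z_0)<2^{-106}$. Then $F_{\mathcal J}$ does not vanish identically on $\Omega'$, and*
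$$\operatorname{spec}(J)\cap\Omega'=\operatorname{spec}_p(J)\cap\Omega'=\mathfrak Z(\mathcal J)\cap\Omega'.$$
*This set has no accumulation point in $\Omega'$. An eigenvalue $z\in\Omega'$ has algebraic multiplicity $\operatorname{ord}_zF_{\mathcal J}+r(z)$.*

*Proof.* Move $z_0$ slightly so that it differs from every $\lambda_j$, and translate it to $0$. Then (8) holds for some $N$.

Put $\rho=\frac12\inf_j|\lambda_j|$. On the disk $|z|\le\rho$ we have $1/2\le|1-z/\lambda_j|\le3/2$. Thus $N$ is admissible for this disk with $q=2^{-104}$, and (3) gives $|E_{N,n}|\le(9/4)^n$ there.

Suppose that $F_{\mathcal J}\equiv0$ on $\Omega'$. Then $\Phi_N=0$ on the disk, and (4) implies
$$\max_{|z|=\rho}|E_{0,n}(z)|\le C(4q)^n(9/4)^n\le C\,2^{-100n}.$$
This contradicts Proposition 4. The remaining assertions follow from (10) and Proposition 8(ii). ∎

**Theorem 11.** *Suppose that $a_n(z_0)\to0$ for one point $z_0\notin\operatorname{der}(\lambda)$. Then $F_{\mathcal J}$ is meromorphic on $\mathbb C\setminus\operatorname{der}(\lambda)$ and does not vanish identically on any component of this set. The essential spectrum of $J$ is $\operatorname{der}(\lambda)$, and*
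$$\operatorname{spec}(J)=\operatorname{der}(\lambda)\cup\mathfrak Z(\mathcal J).$$
*The set $\mathfrak Z(\mathcal J)$ has no accumulation point outside $\operatorname{der}(\lambda)$. Each of its points $z$ is an eigenvalue of geometric multiplicity one and algebraic multiplicity $\operatorname{ord}_zF_{\mathcal J}+r(z)$.*

*Proof.* We have $\kappa=0$ on $\Omega=\mathbb C\setminus\operatorname{der}(\lambda)$. Apply Theorem 10 to each component, and use Proposition 8(iii). The geometric multiplicity is one because an eigenvector is determined by its first entry. ∎

### 3.4 Approximation by truncated matrices

**Theorem 12.** *In the setting of Theorem 10, take a closed disk in $\Omega'$ whose boundary avoids $\operatorname{spec}(J)$. For large $n$, the matrix $J_n$ and the operator $J$ have the same number of eigenvalues in this disk, counted with algebraic multiplicity.*

*If $\mathcal J$ is real and $a_n(z_0)\to0$ for some $z_0\notin\operatorname{der}(\lambda)$, then*
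$$\operatorname{spec}(J)=\Bigl\{\mu\in\mathbb C;\ \lim_{n\to\infty}\operatorname{dist}(\mu,\operatorname{spec}J_n)=0\Bigr\}.$$

*Proof.* On the disk, $\det(J_n-z)/D_{N,n+1}(z)$ converges uniformly to $\Phi_N$, and the denominators have no zeros. The first assertion follows from Hurwitz's theorem and Proposition 8(ii). Together with $\operatorname{der}(\lambda)\subset\operatorname{spec}(J)$, it gives the inclusion $\supset$ in the second assertion.

For the converse, take $z=iy$ with $y$ so large that $\sup_{n\ge1}|a_n(z)|<1/4$. Formula (11) then applies to $J$ itself. Hence the normal operators $(J_n-z)^{-1}\oplus0$ converge strongly to $(J-z)^{-1}$.

If $\mu\in\operatorname{spec}(J)$, the nonzero number $(\mu-z)^{-1}$ is an approximate eigenvalue of the limit. By normality, its distance from the spectra of the approximating operators tends to zero. Therefore $\operatorname{dist}(\mu,\operatorname{spec}J_n)\to0$. ∎

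## 4. Examples

### 4.1 Elementary examples

**Example 13.** Let $\lambda_n$ enumerate the Gaussian integers in order of increasing modulus, and let $w_n=o(\sqrt n)$. By Theorem 11 and Proposition 9, $\mathcal J$ determines a unique closed operator, and its spectrum is discrete. Condition (1) fails already for $w_n=1$.

If instead $\lambda$ is dense in the unit circle and $w_n\to0$, the spectrum is discrete both inside and outside the circle.

**Example 14.** Take $\lambda_n=e^{n^2}$ and $w_n=\sqrt{\lambda_n\lambda_{n+1}}/n$. This real matrix satisfies (1), since $a_n(0)=n^{-2}$. The series in (12) is comparable to
$$\sum_n((n-1)!)^2e^{-n^2}<\infty.$$
Thus $J_{\min}\ne J_{\max}$, contrary to [1, Theorem 14 and Corollary 16]. The Green matrix in [1, Proposition 12] is a right inverse of $J_{\max}-z$, but this operator need not be injective. The spectral statements there are valid for the operator $J$ of Definition 7.

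### 4.2 A Jacobi matrix whose eigenvalues fill the plane

We now show that Theorem 10 fails for a suitable matrix with $\kappa<1/4$. The matrix belongs to the moment sequence $\Gamma(s(k+1))$, $k\ge0$, with a complex $s$ close to $2$. The zeros of its orthogonal polynomials gather on a spiral arc that makes one turn around the origin, and the orthonormal polynomials decay inside that turn.

Let $X$ be large and put $b=e^X$, $Z=X-2\pi i$. In the strip $0<\operatorname{Re}u<X$ define, with principal roots,
$$\chi(u)=(1-e^{-u})^{-1/2}(1-e^{u-Z})^{-1/2}=\chi(Z-u).$$
We have $\int_0^1|\chi(tZ)-1|\,dt=O(1/X)$. Hence $\int_0^1e^{-\zeta t}\chi(tZ)\,dt$ converges locally uniformly to $(1-e^{-\zeta})/\zeta$ as $X\to\infty$. By Hurwitz's theorem it has a simple zero $\zeta(X)\to2\pi i$, depending continuously on $X$. Put
$$\beta=\zeta(X)/Z,\qquad \alpha=\tfrac12+\beta,\qquad s=1/\alpha.$$
Since $\int_0^Ze^{-\beta v}\chi(v)\,dv=0$, we may define
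$$\mu(u)=\frac\alpha\pi e^{(u-X)/2}\int_0^ue^{\beta(u-v)}\chi(v)\,dv=\frac\alpha\pi e^{(u-Z)/2}\int_u^Ze^{\beta(u-v)}\chi(v)\,dv.\tag{13}$$
Then $\mu(0)=\mu(Z)=0$, and
$$\mu-s\mu'=\nu,\qquad \nu(u)=\pi^{-1}e^{(u-Z)/2}\chi(u).\tag{14}$$

The arc $\Sigma_0=\{e^{tZ};\ 0\le t\le1\}$ runs from $1$ to $b$ and turns once around the origin. Let $R(z)=\sqrt{(z-1)(z-b)}$, with its cut on $\Sigma_0$ and $R(z)\sim z$ at infinity. Subscripts $+$ and $-$ denote boundary values from the left and right.

Squaring shows that $\nu(u)\,du=\pm dz/(\pi iR_+(z))$, where $z=e^u$. This measure therefore has mass $\pm1$ and Cauchy transform $\pm1/R$. As $X\to\infty$, its mass tends to $\pi^{-1}\int_0^\infty e^{-v/2}(1-e^{-v})^{-1/2}dv=1$. For large $X$, then,
$$\int_0^Z\nu(u)\,du=1,\qquad \int_0^Z\frac{\nu(u)\,du}{z-e^u}=\frac1{R(z)}.\tag{15}$$
Put $\phi(u)=\int_0^u\mu(v)\,dv$. By (14) and (15), $\phi(Z)=1$.

**Lemma 15.** *For $0<t<1$ write $x=tX$ and $d(x)=\min(1,x,X-x)$. If $X$ is sufficiently large, then*
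$$\pm\operatorname{Im}\phi\bigl(tZ\pm i\,d(x)/4\bigr)>0\qquad(0<t<1).$$

*Proof.* Put $I(\xi)=\int_0^\xi(1-e^{-v})^{-1/2}dv$ and $\omega(x)=\sqrt x+x$. If $|\operatorname{Im}v|\le c\operatorname{Re}v$, then
$$|\operatorname{Im}(1-e^{-v})|\le c\,(1-e^{-\operatorname{Re}v})\le c\operatorname{Re}(1-e^{-v}).$$
Integrating along a segment, we obtain, for $c\le1/3$ and $|\operatorname{Im}\xi|\le c\operatorname{Re}\xi$,
$$|\arg I(\xi)|\le3c/2,\qquad |I(\xi)|\asymp\omega(\operatorname{Re}\xi).\tag{16}$$
Also $I(\xi)=\xi+O(1)$ in this sector.

Let $u=tZ+iy$ with $|y|\le d(x)/4$, and put $\xi=x+iy$. We claim that, uniformly as $X\to\infty$,
$$\mu(u)=(1+o(1))\,\frac{\sin\pi t}{2\pi^2t(1-t)X}\;e^{(\xi-X)/2}\,I(\xi)\,I(X-\xi).\tag{17}$$
For $t\le1/2$ we have
$$\int_0^ue^{\beta(u-v)}\chi(v)\,dv=(1+o(1))\,I(u)\,\frac{e^{\beta u}-1}{\beta u}.$$
When $|u|\le\sqrt X$, this holds because the integrand is $(1+o(1))(1-e^{-v})^{-1/2}$. When $|u|\ge\sqrt X$, the integral equals $(e^{\beta u}-1)/\beta+O(1)$, and its main term has size comparable to $|u|$. Now use
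$$\beta u=2\pi it+o(1),\quad u=\xi-2\pi it,\quad I(u)\sim I(\xi),\quad I(X-\xi)\sim(1-t)X.$$
The first formula in (13) gives (17). For $t\ge1/2$, apply the same calculation to the second formula, replacing $u$ by $Z-u$ and $\beta$ by $-\beta$.

By (16) and (17), $|\arg\mu(u)|\le\frac18+\frac34+o(1)<1$, and $\arg\mu(tZ)=o(1)$. Moreover,
$$|\mu(u)|\asymp\mu_*(x):=X^{-1}e^{(x-X)/2}\,\omega(x)\,\omega(X-x).$$
For $x\le X-1$ and $0<x'<x$, we have $\mu_*(x')\le e^{-(x-x')/2}(1+x-x')\mu_*(x)$. Hence $\int_0^x\mu_*\le Cd(x)\mu_*(x)$. For $x\ge X-1$, we similarly have $\int_x^X\mu_*\le Cd(x)\mu_*(x)$.

Both $\phi(0)$ and $\phi(Z)$ are real, and $\arg Z=o(1)$. Integrating from the appropriate endpoint gives
$$\operatorname{Im}\phi(tZ)=o\bigl(d(x)\mu_*(x)\bigr).$$
On the other hand,
$$\partial_y\operatorname{Im}\phi(tZ+iy)=\operatorname{Re}\mu(u)\ge c\,\mu_*(x),$$
with an absolute constant $c>0$. Integration in $y$ proves the lemma. ∎

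The Hankel determinants of the sequence $\Gamma(s(k+1))$ are analytic for $\operatorname{Re}s>0$ and positive for real $s>0$. Together they have only countably many zeros. The continuous function $s(X)$ tends to $2$ and never equals $2$, so it takes uncountably many values on every half-line. We fix a large $X$ for which none of these determinants vanishes.

Extend $\Sigma_0$ by the spirals
$$\Sigma_-=\{e^{st};\ t\le0\},\qquad \Sigma_+=\{e^{Z+st};\ t\ge0\}.$$
The resulting contour $\Sigma$ runs from $0$ to $\infty$. It is simple, because $|z|$ increases along it. Near $\Sigma$ we use the branch $u=\log z$ given by these parametrizations.

Define $g$, modulo $2\pi i$, on $\mathbb C\setminus\Sigma_0$ by
$$g'(z)=\int_0^Z\frac{\mu(u)\,du}{z-e^u},\qquad g(z)=\log z+O(1/z)\quad(z\to\infty).$$
Put $\eta=2\log\frac{b-1}4-2s$.

**Lemma 16.** *There is a constant $c_0$ such that $V=c_0e^{\alpha u}$ and $\psi=2g-V-\eta$ have the following properties.*

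(i) *On $\Sigma_0$, modulo $2\pi i$, one has $g_++g_-=V+\eta$ and $\psi_\pm=\mp2\pi i\phi$.*

(ii) *$\operatorname{Re}\psi<0$ on $\Sigma_\pm\setminus\{1,b\}$. Moreover, $\operatorname{Re}\psi(e^{Z+st})\le-ce^t$ for some $c>0$ and all $t\ge1$.*

(iii) *$2\operatorname{Re}g(0)-\operatorname{Re}\eta<0$.*

*Proof.* Take Cauchy transforms in (14), integrate by parts, and use (15). This gives $g'-s(zg')'=1/R$. Therefore, modulo $2\pi i$,
$$g-szg'=\log W+\log\frac{b-1}4-s,\qquad W(z)=\frac{2z-1-b+2R(z)}{b-1}.\tag{18}$$
Since $W_+W_-=1$, adding the two boundary values shows that $g_++g_--\eta$ solves $f-s\,df/du=0$ on $\Sigma_0$. This defines $V$. The Plemelj formula gives $g_+-g_-=-2\pi i\phi$, which proves (i).

We have $W+W^{-1}=(4z-2-2b)/(b-1)$. Thus $|W|=1$ only on $[1,b]$, and $\log|W|$ changes sign across this segment. Consequently, $|W|>1$ outside the Jordan curve $\Sigma_0\cup[1,b]$, and $|W|<1$ inside it. The interior contains the open unit disk, because the curve winds around the origin and lies in $|z|\ge1$. Setting $z=0$ in (18) gives
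$$2\operatorname{Re}g(0)-\operatorname{Re}\eta=2\log|W(0)|<0.$$

Along either spiral $\Sigma_\pm$, equation (18) implies
$$\frac d{dt}\bigl(e^{-t}\operatorname{Re}\psi\bigr)=-2e^{-t}\log|W|.$$
By (i), $\operatorname{Re}\psi=0$ at $t=0$. The right side is positive on $\Sigma_-$, where $t<0$, and negative on $\Sigma_+$, where $t>0$. This proves (ii). ∎

By (ii), $\operatorname{Re}(c_0e^{\alpha Z})>0$. Choose $\log c_0$ with $|\operatorname{Im}(\alpha Z+\log c_0)|<\pi/2$, and put $T_n=e^{s(\log n+\log c_0)}$. The substitution $v=\alpha u+\log n+\log c_0$ and Cauchy's theorem give
$$\int_\Sigma z^ke^{-nV(z)}dz=sT_n^{-k-1}\int_{-\infty}^\infty e^{s(k+1)v-e^v}dv=sT_n^{-k-1}\,\Gamma(s(k+1)).\tag{19}$$
By our choice of $X$, the monic orthogonal polynomials $\pi_{n,k}$ for this weight exist in every degree $k$. Write $H_{n,k}=\int_\Sigma\pi_{n,k}^2e^{-nV}dz\ne0$.

**Lemma 17.** *As $n\to\infty$,*
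$$H_{n,n}\sim\frac\pi2(b-1)e^{n\eta},\qquad \frac{H_{n,n}}{H_{n,n-1}}\to\frac{(b-1)^2}{16},\qquad \frac1{H_{n,n}}\int_\Sigma z\,\pi_{n,n}^2e^{-nV}dz\to\frac{b+1}2.$$
*On each fixed circle $|z|=\rho<1/2$, one has $|\pi_{n,n}(z)|\le Ce^{n\operatorname{Re}g(z)}$.*

*Proof.* We apply the Deift–Zhou method for one cut with two soft edges. Its model solutions are constructed in [14, Chapter 7]; see [15] for their use on a complex arc.

Let $\sigma_3=\operatorname{diag}(1,-1)$. The Fokas–Its–Kitaev matrix $Y$ [13] is analytic off $\Sigma$ and satisfies $Y_{11}=\pi_{n,n}$, with
$$Y_+=Y_-\begin{pmatrix}1&e^{-nV}\\0&1\end{pmatrix},\qquad Y=\bigl(I+Y_1z^{-1}+Y_2z^{-2}+\cdots\bigr)z^{n\sigma_3}.$$
The three quantities in the lemma equal, respectively,
$$-2\pi i(Y_1)_{12},\qquad (Y_1)_{12}(Y_1)_{21},\qquad (Y_2)_{12}/(Y_1)_{12}-(Y_1)_{22}.\tag{20}$$

Pass to $e^{-n\eta\sigma_3/2}Ye^{-n(g-\eta/2)\sigma_3}$. Open a lens around $\Sigma_0$ whose lips are the exponentials of the two curves in Lemma 15. The lens has vertical width at most $1/2$ in the $u$-plane, so the exponential is injective on it. By Lemma 16(i), the resulting matrix $S$ tends to $I$ at infinity and has the jumps
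$$\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on }\Sigma_0,\qquad \begin{pmatrix}1&0\\e^{-n\psi}&1\end{pmatrix}\text{ on the lips},\qquad \begin{pmatrix}1&e^{n\psi}\\0&1\end{pmatrix}\text{ on }\Sigma_\pm.$$
On the lips, $\operatorname{Re}\psi=\pm2\pi\operatorname{Im}\phi>0$ by Lemma 15. Together with Lemma 16(ii) and (iii), this shows that the last two jumps tend to $I$ exponentially away from $1$ and $b$. They also approach $I$ faster than any power of $z$ at infinity.

The constant jump is solved by
$$A(z)=\frac12\begin{pmatrix}\gamma+\gamma^{-1}&-i(\gamma-\gamma^{-1})\\ i(\gamma-\gamma^{-1})&\gamma+\gamma^{-1}\end{pmatrix},\qquad \gamma(z)=\left(\frac{z-b}{z-1}\right)^{1/4},$$
with the cut on $\Sigma_0$ and $\gamma(\infty)=1$.

By (13), $\phi(u)/u^{3/2}$ is analytic and nonzero at $0$, and $(1-\phi(u))/(Z-u)^{3/2}$ is analytic and nonzero at $Z$. For large $X$, their values there have arguments close to $0$. The spirals $\Sigma_\pm$ leave the endpoints almost opposite to $\Sigma_0$, and the lips lie in the sectors where $\operatorname{Re}\psi>0$. Thus the Airy parametrices apply in small disks around $1$ and $b$. They match $A$ up to a factor $I+O(1/n)$ on the boundary circles.

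Divide $S$ by these parametrices inside the disks and by $A$ outside. The quotient has jumps $I+O(1/n)$ in $L^1\cap L^\infty$, also after weighting by any fixed power of $1+|z|$. Its contour is a finite union of smooth arcs and logarithmic spirals. These are Carleson curves, on which the Cauchy operator is bounded in $L^2$ [16].

A Neumann series now shows that the quotient is $I+O(1/n)$, and that its expansion coefficients at infinity are $O(1/n)$. The estimate is uniform on $|z|=\rho$, including the crossing with $\Sigma_-$, since the jump is analytic and the contour can be displaced there. This gives the bound on $\pi_{n,n}$. Substituting the expansion of $A$ into (20) gives the three asymptotic formulas. ∎

**Theorem 18.** *There is a complex Jacobi matrix with $|\lambda_n|\to\infty$ and*
$$\lim_{n\to\infty}a_n(z)=\kappa_0\in(0,1/4)\qquad\text{for every }z\in\mathbb C,$$
*such that $J_{\min}=J_{\max}$, every complex number is an eigenvalue of $J$, and $F_{\mathcal J}\equiv0$.*

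*Proof.* Let $P_k$ be the monic orthogonal polynomials of the functional $\mathcal L(x^k)=\Gamma(s(k+1))$, and put $H_k=\mathcal L(P_k^2)$. Define $\mathcal J$ by their recurrence
$$xP_k=P_{k+1}+\lambda_{k+1}P_k+w_k^2P_{k-1},\qquad w_k^2=H_k/H_{k-1}.$$
By (19),
$$\pi_{n,k}(z)=T_n^{-k}P_k(T_nz),\qquad H_{n,k}=sT_n^{-2k-1}H_k.$$
Lemma 17 therefore gives
$$\lambda_{n+1}\sim\frac{b+1}2\,T_n,\qquad w_n^2\sim\frac{(b-1)^2}{16}\,T_n^2.$$
Here $T_n$ is a constant multiple of $n^s$, with $\operatorname{Re}s>0$. Hence $|\lambda_n|\to\infty$ and
$$\kappa_0=\frac14\left(\frac{b-1}{b+1}\right)^2<\frac14.$$
Proposition 9 gives $J_{\min}=J_{\max}$.

By Lemma 16(iii), there are $\rho<1/2$ and $\theta>0$ such that $2\operatorname{Re}g-\operatorname{Re}\eta\le-\theta$ on $|z|=\rho$. Lemma 17 and the maximum principle imply
$$|\pi_{n,n}(z)|^2\le Ce^{-\theta n}|H_{n,n}|\qquad(|z|\le\rho).$$
Fix any $x\in\mathbb C$. The sequence $y_{n+1}=P_n(x)/(w_1\cdots w_n)$, with $y_1=1$, solves $\mathcal Jy=xy$. For large $n$ we have $|x/T_n|\le\rho$, and so
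$$|y_{n+1}|^2=\left|\frac{sH_0}{T_n}\right|\frac{|\pi_{n,n}(x/T_n)|^2}{|H_{n,n}|}\le Ce^{-\theta n}.$$
Thus $x$ is an eigenvalue. Proposition 8(ii) and (10) force $F_{\mathcal J}\equiv0$. ∎

**Remark 19.** Theorems 10 and 18 show that the supremum of the constants that can replace $2^{-106}$ in Theorem 10 is positive and strictly smaller than $1/4$. We have not determined its value.
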